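\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\En}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\osc}{osc}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\title{Extension and welding of conjugacies between expansive circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study conjugacies between expansive covering maps of the circle that have a Markov partition and satisfy a one-dimensional distortion condition. To each point of the partition we attach a piecewise linear homeomorphism of the line. We prove that the conjugacy is quasisymmetric, has a David extension, or is a conformal welding if and only if each of these finitely many maps has the same property. For hyperbolic and parabolic points this gives explicit necessary and sufficient conditions. It improves the extension theorem of Luo and Ntalampekos: neither asymptotic conformality nor extensions to the plane are needed, more pairs of points are allowed, and the converse holds. The criterion applies to all expansive $C^2$ coverings without critical points.
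\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines when a conjugacy between two expansive circle maps is regular enough for conformal surgery. We call an orientation-preserving homeomorphism $h$ of $\Sph$ \emph{David} if it extends to a homeomorphism of $\overline\D$ that has exponentially integrable distortion in $\D$. We call $h$ a \emph{welding} if there are conformal maps $\chi,\psi$ from $\D$ and $\widehat\C\setminus\overline\D$ onto the two sides of a Jordan curve, the \emph{welding curve}, such that $\chi=\psi\circ h$ on $\Sph$. We use the same terms for increasing homeomorphisms of $\R$, identifying the upper half-plane $\Hp$ with $\D$ by a M\"obius map. Quasisymmetric maps are David, and David maps are weldings.

\subsection{Main theorem}
Let $f\colon\Sph\to\Sph$ be an expansive covering map. A \emph{Markov partition} is a finite set $F_1$ of at least two points such that $f(F_1)\subset F_1$ and $f$ is injective on each component of $\Sph\setminus F_1$. Put $F_{n}=f^{-(n-1)}(F_1)$. The closures of the components of $\Sph\setminus F_n$ are the \emph{arcs of $F_n$}. We make one regularity assumption.
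\begin{enumerate}[label=\normalfont(BD)]
\item (Bounded distortion) For each closed arc $J\subset\Sph\setminus F_1$, the map $f|_J$ is quasisymmetric, and the branches of $f^{-n}$ on $J$, $n\ge1$, are uniformly quasisymmetric.
\end{enumerate}
Let $g$ be a second such map, with Markov partition $\wt F_1$. Objects attached to $g$ carry a tilde. By a \emph{conjugacy} we mean an orientation-preserving homeomorphism $h$ with $h\circ f=g\circ h$ and $h(F_1)=\wt F_1$.

Let $a\in\bigcup_nF_n$. The \emph{neighbors} of $a$ are the other endpoints of the arcs of $F_n$, $n\geq 1$, that end at $a$. A M\"obius map $M_a\colon\D\to\Hp$ with $M_a(a)=\infty$ sends them to an increasing sequence $(x_j)_{j\in\mathbb Z}$. In the same way their images under $h$, which are the neighbors of $h(a)$, give a sequence $(\wt x_j)_{j\in\mathbb Z}$. The \emph{fan map} $\varphi_a\colon\R\to\R$ sends $x_j$ to $\wt x_j$ and is affine in between. It is well defined up to affine changes of coordinates. For $a\in F_1$ it depends only on the behavior of $f$ and $g$ near the finite orbits of $a$ and $h(a)$, apart from finitely many nodes.

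\begin{theorem}[Main theorem]\label{thm:main}
Let $f,g$ be expansive covering maps with Markov partitions satisfying \textup{(BD)}, and let $h$ be a conjugacy.
\begin{enumerate}
\item $h$ is quasisymmetric if and only if $\varphi_a$ is quasisymmetric for each $a\in F_1$.
\item $h$ is David if and only if $\varphi_a$ is David for each $a\in F_1$.
\item $h$ is a welding if and only if $\varphi_a$ is a welding for each $a\in F_1$. In this case the welding curve is conformally removable, and so it is unique up to M\"obius maps.
\end{enumerate}
\end{theorem}

Nothing is assumed about the dynamics at the points of $F_1$. Some hypothesis like (BD) is unavoidable: if $h$ is any homeomorphism supported on an arc that misses $F_1$ and its neighbors, and $g=h\circ f\circ h^{-1}$, then $\varphi_a$ is affine for all $a\in F_1$. Moreover, if $f$ satisfies (BD) and $h$ is quasisymmetric, then $g$ must satisfy (BD).

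The use of fans is modeled on \v Sari\'c's description of quasisymmetric maps by shears on the Farey tessellation \cite{Sa}, and part (1) is close to that result. We know of no earlier counterpart of (2) or (3).

\subsection{Hyperbolic and parabolic points}
Let $a\in F_1$, and let $I_1,I_2$ be the first two arcs of $F_n$ on one side $a^\pm$ of $a$. Following Luo and Ntalampekos \cite{LN}, the side is \emph{hyperbolic} with multiplier $\lambda>1$ if $|I_1|\asymp|I_2|\asymp\lambda^{-n}$. It is \emph{parabolic} with exponent $N$ if $|I_1|\asymp n^{-1/N}$ and $|I_2|\asymp n^{-1-1/N}$. We allow every real $N>0$. Their condition (M1) says that both sides of each point of the partition are of one of these kinds. If it holds for $f$ and $g$, and $b=h(a)$, we define
\[
\theta_a^\pm(x)=\begin{cases}
x^{\log\wt\lambda/\log\lambda}&\text{if $a^\pm$ and $b^\pm$ are hyperbolic,}\\
x^{N/\wt N}&\text{if $a^\pm$ and $b^\pm$ are parabolic,}\\
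(\log x)^{1/\wt N}&\text{if $a^\pm$ is hyperbolic and $b^\pm$ is parabolic,}\\
\exp(x^{N})&\text{if $a^\pm$ is parabolic and $b^\pm$ is hyperbolic.}
\end{cases}
\]
Here $\lambda,N$ refer to $a^\pm$ and $\wt\lambda,\wt N$ to $b^\pm$.

\begin{theorem}[Classification]\label{thm:class}
Let $f,g,h$ be as in Theorem \ref{thm:main}, and suppose that $f$ and $g$ satisfy \textup{(M1)}.
\begin{enumerate}
\item $h$ is quasisymmetric if and only if, for each $a\in F_1$, we have $\theta_a^+=\theta_a^-$ and this function is a power of $x$.
\item $h$ is David if and only if, for each $a\in F_1$, we have $\theta_a^+=\theta_a^-$ and this function is a power of $x$ or of $\log x$.
\item $h$ is a welding if and only if $\theta_a^+=\theta_a^-$ for each $a\in F_1$.
\end{enumerate}
\end{theorem}

The closest earlier result is \cite[Theorem 4.1]{LN}, which generalizes the theorem of Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN} on piecewise analytic maps. It assumes that the branches of $f$ and $g$ extend to suitably nested planar domains (M2), on which the iterates are uniformly quasiconformal (M3). These conditions imply (BD); see Section \ref{sec:markov}. Under them, \cite{LN} proves sufficiency in (1). It proves sufficiency in (2) under two more assumptions: $g$ is asymptotically conformal (M3$^*$), and the two multipliers at $a$ agree whenever $\theta_a^\pm$ is logarithmic. Theorem \ref{thm:class} removes both, replaces (M2) and (M3) by (BD), and proves the converses. The later version for conformal Markov maps in \cite[Section 3]{LMM} also assumes symmetric break points. Sufficiency in (3) was proved in \cite[Section 5]{LMMN} for piecewise analytic maps with planar extensions and symmetric break points.

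The David extensions in \cite{LMMN,LN} come from a general condition on the symmetric distortion of $h$ \cite{CCH,Za}, later weakened in \cite{KN}. We construct the extension directly instead. In this construction a quasiconformal pullback multiplies the dilatation by a constant, whereas it may raise the symmetric distortion to a power. This is why (M3$^*$) is not needed.

\subsection{Smooth maps}
For smooth branches, (BD) holds automatically.

\begin{theorem}\label{thm:smooth}
Let $f$ be an expansive covering map with Markov partition $F_1$. Suppose that on each arc of $F_1$ the map $f$ is $C^2$ up to the endpoints with non-vanishing derivative, and that every cycle outside $F_1$ has multiplier of modulus greater than $1$. Then $f$ satisfies \textup{(BD)}.
\end{theorem}

\begin{corollary}\label{cor:smooth}
Let $h$ be an orientation-preserving homeomorphism conjugating two expansive $C^2$ coverings $f,g$ without critical points.
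\begin{enumerate}
\item There are Markov partitions for which Theorem \ref{thm:main} applies to $h$.
\item If $f$ and $g$ are real-analytic, then $h$ is a welding. It is David if and only if it sends no neutral cycle to a repelling one, and it is quasisymmetric if and only if it matches the neutral cycles of $f$ and $g$.
\item There is an example with $f(z)=z^2$ and $g$ of class $C^\infty$ in which $h$ is not a welding.
\end{enumerate}
\end{corollary}

For related work on smooth coverings with neutral cycles see \cite{LPS}, and for quasisymmetric rigidity of smooth maps see \cite{CvS}.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. In Sections \ref{sec:markov}--\ref{sec:welding}, constants depend only on $f$, $g$ and $h$, and the word \emph{uniformly} refers to such constants. The length of an arc $I$ is $|I|$, and $\sigma$ is spherical area.

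\subsection{Quasisymmetric and David maps}
For an orientation-preserving homeomorphism $\Phi\in W^{1,1}_\loc$, let $K_\Phi\geq 1$ be the least function with $\|D\Phi\|^2\le K_\Phi J_\Phi$. The map is \emph{David} if $\int\exp(pK_\Phi)\,d\sigma<\infty$ for some $p>0$. We use the following standard facts; see \cite{AIM}.
\begin{enumerate}[label=\normalfont(F\arabic*)]
\item If $\mu\colon\widehat\C\to\D$ is measurable and $(1+|\mu|)/(1-|\mu|)$ is exponentially integrable, then $\mu$ is the Beltrami coefficient of a David homeomorphism of $\widehat\C$. Two David maps of a domain with the same coefficient differ by postcomposition with a conformal map.
\item An increasing homeomorphism $\alpha$ of $\R$ is quasisymmetric if and only if adjacent intervals of equal length have comparable images. Then $\alpha$ extends to a $K$-quasiconformal map $\widehat\alpha$ of $\widehat\C$ that is a $C^1$ diffeomorphism of $\Hp$. Both statements are quantitative.
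\item If also $|\alpha(0)|\lesssim1$ and $|\alpha(1)-\alpha(0)|\asymp1$, then $\sigma(\widehat\alpha^{-1}(X))\lesssim\sigma(X)^{1/K}$ for all measurable $X$.
\end{enumerate}

Two increasing homeomorphisms $\varphi,\varphi_1$ of $\R$ are \emph{equivalent} if $\varphi_1=\beta^{-1}\circ\varphi\circ\alpha$, where $\alpha,\beta$ are quasisymmetric and either both increasing or both decreasing. The decreasing case reduces to the increasing one by the reflection $z\mapsto-\bar z$. If $\Phi$ extends $\varphi$, then $\Phi_1=\widehat\beta^{-1}\circ\Phi\circ\widehat\alpha$ extends $\varphi_1$, and (F3) gives
\begin{equation}\label{eq:transfer}
K_{\Phi_1}\le K^2K_\Phi\circ\widehat\alpha,\qquad \sigma\{K_{\Phi_1}>t\}\lesssim\sigma\{K_\Phi>t/K^2\}^{1/K}.
\end{equation}
So equivalence preserves quasisymmetry and the David property. It preserves weldings too, by the measurable Riemann mapping theorem. The inverse of a welding is a welding, by reflection.

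\subsection{Test pairs}
A \emph{Dirichlet function} on a closed region is a continuous real function $u$ that lies in $W^{1,2}_\loc$ in the interior and has finite energy $\En(u)=\int|\nabla u|^2$. Here $\overline\Hp=\Hp\cup\R$. An increasing homeomorphism $\varphi$ of $\R$ \emph{has test pairs} if for all $R,\varepsilon>0$ there are Dirichlet functions $V,\wt V$ on $\overline\Hp$ such that $\wt V\circ\varphi=V$ on $\R$, both vanish for $|z|\le R$, both equal $1$ near $\infty$, and $\En(V)+\En(\wt V)<\varepsilon$. The next lemma is the classical reduction of welding to a type problem; compare \cite{Oi,Va}.

\begin{lemma}\label{lem:test}
Every welding $\varphi$ of $\R$ has test pairs. The converse holds if $\varphi$ is locally bi-Lipschitz.
\end{lemma}

\begin{proof}
Let $\chi=\psi\circ\varphi$ on $\R$, where $\chi$ and $\psi$ are the conformal maps of the lower and upper half-planes. Choose a smooth function $W$ on $\widehat\C$ of small energy that equals $1$ near $\chi(\infty)$ and vanishes outside a small neighborhood of this point. Take $V(z)=W(\chi(\bar z))$ and $\wt V=W\circ\psi$.

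Conversely, put $\Phi(x+iy)=\varphi(x)+iy$. Let $\mu$ be the Beltrami coefficient of $\Phi$ in $\Hp$, extended by $0$. By the uniformization theorem, $\mu$ is the coefficient of a locally quasiconformal homeomorphism $G$ from $\C$ onto $\C$ or $\D$. The functions $\wt V\circ\Phi$ and $V(\bar z)$ glue along $\R$. Composing with $G^{-1}$ gives functions on $G(\C)$ of arbitrarily small energy that vanish on a fixed disk and equal $1$ off a compact set. This is impossible in $\D$. So $G(\C)=\C$, and the conformal maps $G|_{\C\setminus\overline\Hp}$ and $G\circ\Phi^{-1}|_\Hp$ weld $\varphi$.
\end{proof}

\subsection{Piecewise linear maps}
An increasing sequence $(x_j)_{j\in\mathbb Z}$ that is unbounded in both directions is \emph{regular} if its gaps $d_j=x_{j+1}-x_j$ satisfy $d_j\asymp d_{j+1}$.

\begin{lemma}\label{lem:pl}
Let $\alpha$ be a homeomorphism of $\R$ that maps a regular sequence $(x_j)$ onto a regular sequence and is affine on each cell $[x_j,x_{j+1}]$. If $\alpha$ is quasisymmetric on $\{x_j\}$, then it is quasisymmetric on $\R$, quantitatively.
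\end{lemma}

\begin{proof}
The slopes on adjacent cells are comparable. Let $I,I'$ be adjacent intervals of equal length. If neither contains a cell, then $I\cup I'$ lies in four consecutive cells, so $|\alpha(I)|\asymp|\alpha(I')|$. Otherwise let $J,J'$ be the smallest unions of cells containing $I,I'$. We have $|J|\asymp|I|$ and $|\alpha(J)|\asymp|\alpha(I)|$. This follows from regularity if $I$ contains a cell. If it does not, then $I'$ contains a cell within three steps of those of $J$, so $|I|=|I'|\gtrsim|J|$, and the slopes on $J$ are comparable. The same holds for $I'$. Finally, $J$ and $J'$ meet, have comparable lengths and have endpoints in $\{x_j\}$. Hence $|\alpha(J)|\asymp|\alpha(J')|$.
\end{proof}

\section{Markov partitions and tessellations}\label{sec:markov}

\subsection{Markov arcs}
The arcs of the sets $F_n$ are \emph{Markov arcs}, and their endpoints are \emph{vertices}. The \emph{level} of a vertex is the least $n$ such that it lies in $F_n$. The map $f$ sends each arc of $F_{n+1}$ homeomorphically onto an arc of $F_n$. By expansivity, the maximal length of the arcs of $F_n$ tends to $0$ \cite[Section 3.4]{LN}. Pulling back from $F_1$, we find $p\geq1$ such that each arc of $F_n$ contains at least two arcs of $F_{n+p}$. It contains at most $\#F_1$ arcs of $F_{n+1}$. The \emph{children} of a Markov arc are the maximal Markov arcs strictly contained in it; there are between $2$ and $\#F_1$ of them. A vertex $c$ of level $m+1\ge2$ is interior to a unique arc $A_c$ of $F_m$.

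Under (M2) and (M3) of \cite{LN}, the interior of each arc of $F_1$ has a planar neighborhood on which $f$ and all the inverse branches of its iterates are uniformly quasiconformal. These maps are uniformly quasisymmetric on compact subarcs \cite[Theorem 2.1]{LN}, so (BD) holds. From now on we assume only (BD).

\begin{lemma}\label{lem:interior}
Let $A$ be an arc of $F_m$, and let $J$ be the union of the arcs of $F_{m+k}$ contained in $\inter A$. Then $f^m|_J$ is quasisymmetric and these arcs have comparable lengths, with bounds that depend on $k$ but not on $m$ or $A$.
\end{lemma}

\begin{proof}
The map $f^{m-1}$ sends $J$, with its subdivision, onto one of finitely many subdivided closed arcs in $\Sph\setminus F_1$. Apply (BD) to these arcs.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $A$ be an arc of $F_n$. Number the arcs $I_1,\dots,I_s$ of $F_{n+k}$ in $A$ consecutively, starting from an endpoint of $A$ of lowest level. Then $|I_2|\asymp\dots\asymp|I_s|\lesssim|I_1|$, with constants that depend on $k$ but not on $n$ or $A$.
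\end{lemma}

\begin{proof}
Let $c$ be the other endpoint and $\ell$ its level. Then $A$ is an arc of $F_\ell$, so $n<\ell+p$. The case $\ell=1$ concerns finitely many arcs. Otherwise $A\subset A_c$. Let $I_0\subset I_1$ be the arc of $F_{n+k+p}$ adjacent to $I_2$. The arcs $I_0,I_2,\dots,I_s$ lie in $\inter A_c$, and each is a union of boundedly many arcs of $F_{\ell-1+k+2p}$. By Lemma \ref{lem:interior} their lengths are comparable.
\end{proof}

\subsection{Polygons and fans}
For each Markov arc $A$, draw the hyperbolic geodesic of $\D$ with the same endpoints. We call it an \emph{edge}, and write $D_A$ for the closed region between it and $A$. The edges cut $\D$ into a locally finite family of ideal \emph{polygons}. There is one polygon $P_A$ for each Markov arc $A$, bounded by the edges of $A$ and of its children. If $\#F_1\ge3$ there is one more, with vertex set $F_1$. The neighbors of a vertex are the vertices joined to it by an edge. The map $h$ matches this tessellation with that of $g$.

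\begin{lemma}\label{lem:cross}
The absolute cross-ratio of any four distinct vertices of the union of two adjacent polygons is comparable to $1$.
\end{lemma}

\begin{proof}
With finitely many exceptions, the polygons are $P_A$ and $P_{A'}$, where $A'$ is a child of $A$. Let $n$ be the largest index for which $A$ is an arc of $F_n$. All the vertices in question are among the points $y_0,\dots,y_s$ of $A\cap F_{n+1+p}$, ordered as in Lemma \ref{lem:compare}. By that lemma, $|y_i-y_j|\asymp|I_s|$ for $1\le i<j$, and $|y_0-y_i|\asymp|I_1|$ for $i\ge1$. The claim follows.
\end{proof}

Fix a vertex $c$ and use the coordinate $M_c$. Let $P_j$ be the polygon with consecutive vertices $x_j,\infty,x_{j+1}$. Lemma \ref{lem:cross}, applied to $P_j$ and $P_{j+1}$, shows that $(x_j)$ is uniformly regular. If $c\notin F_1$, we normalize so that $P_0=P_{A_c}$, $x_0=0$ and $x_1=1$, and likewise for $g$. For $c\in F_1$ we fix any normalization.

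\begin{lemma}\label{lem:fan}
For each vertex $c$ there is $a\in F_1$ such that $\varphi_c=\beta^{-1}\circ\varphi_a\circ\alpha$, where $\alpha$ and $\beta$ are uniformly quasisymmetric, $|\alpha(0)|\lesssim1$ and $|\alpha(1)-\alpha(0)|\asymp1$.
\end{lemma}

\begin{proof}
Let $c$ have level $m+1\ge2$, and put $a=f^m(c)$. Let $J\ni c$ be the closed arc whose endpoints have coordinates $x_{-1}$ and $x_2$. It lies in $\inter A_c$ and is a union of arcs of $F_{m+1+p}$. By Lemma \ref{lem:interior}, $f^m|_J$ is uniformly quasisymmetric, hence uniformly quasi-M\"obius. The map $M_a\circ f^m\circ M_c^{-1}$ is quasi-M\"obius on $M_c(J)$ and fixes $\infty$, so it is uniformly quasisymmetric there \cite{Vais}.

Now $f^m$ maps the neighbors of $c$ in $J$ onto the neighbors of $a$, except for the first one on each side. Let $\alpha$ be the piecewise linear interpolation of $M_a\circ f^m\circ M_c^{-1}$ at the points $x_j$, $j\ne0,1$. By Lemma \ref{lem:pl} it is uniformly quasisymmetric. The points $\alpha(x_{-1})$ and $\alpha(x_2)$ lie in a fixed finite set, which gives the normalization. Define $\beta$ in the same way from $g$. Then $\beta=\varphi_a\circ\alpha\circ\varphi_c^{-1}$ outside $[\wt x_{-1},\wt x_2]$. On this interval both sides are uniformly bi-Lipschitz and have the same image. Redefining $\beta$ there by the same formula keeps it uniformly quasisymmetric.
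\end{proof}

\subsection{Horoballs and cores}
Fix a large constant $\Lambda$, the same for $f$ and $g$. In the coordinate $M_c$, let $Y=Y_c$ be the piecewise linear function with $Y(x_j)=\Lambda d_j$. It is uniformly Lipschitz, and $Y\asymp d_j$ on $[x_j,x_{j+1}]$. Put
\[
S_c(x+iy)=M_c^{-1}\bigl(x+i(y+Y(x))\bigr),\qquad B_c=S_c(\Hp).
\]
We call $B_c$ the \emph{horoball} at $c$, although it need not be round. The map $S_c$ is uniformly quasiconformal, and $\overline{B_c}\cap\Sph=\{c\}$.

The sides of $P_j$ other than the vertical ones have height at most $d_j/2$. So for large $\Lambda$ the horoball $B_c$ lies in the union of the closed polygons at $c$. In particular $B_c\subset D_{A_c}$ if $c\notin F_1$. By Lemma \ref{lem:cross}, we can take $\Lambda$ so large that, within each polygon, the horoballs at different vertices are at hyperbolic distance at least $1$. Thus the horoballs are disjoint. What remains of a closed polygon after removing them is its \emph{core}. The union of the cores is $\T=\D\setminus\bigcup_cB_c$. The core $Q_j$ of $P_j$ contains the set
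\[
\Sigma_j=\{x+iy:\ x_j\le x\le x_{j+1},\ Y(x)/2\le y\le Y(x)\}.
\]

Up to hyperbolic isometry, a core is determined by the cross-ratios of its polygon and by one ratio $d_{j+1}/d_j$ at each vertex. These parameters range over a compact set. So the cores, and the unions of two adjacent cores, are uniformly Lipschitz domains of size comparable to $1$ in the hyperbolic metric. In particular they satisfy a uniform Poincar\'e inequality.

\begin{lemma}\label{lem:E}
There is a homeomorphism $E\colon\T\to\wt\T$ that maps each core onto the corresponding core, is uniformly bi-Lipschitz there in the hyperbolic metric, and satisfies $E\circ S_c=\wt S_c\circ\varphi_c$ on $\R$ for all $c$. If $\Phi_c$ are homeomorphisms of $\overline\Hp$ extending $\varphi_c$, then setting
\[
E=\wt S_c\circ\Phi_c\circ S_c^{-1}\ \text{ on }B_c,\qquad E=h\ \text{ on }\Sph
\]
extends $E$ to a homeomorphism of $\overline\D$.
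\end{lemma}

\begin{proof}
Define $E$ on the boundaries of the horoballs by the stated formula, and on the geodesic sides of the cores by constant hyperbolic speed. On the boundary of each core this is uniformly bi-Lipschitz. It extends inside by Tukia's theorem \cite{Tu}, according to which a bi-Lipschitz embedding of a circle extends to a bi-Lipschitz map of the plane, quantitatively.

It remains to check continuity at $\zeta\in\Sph$. Let $z_n\in\D$ tend to $\zeta$. After passing to a subsequence, the $z_n$ lie either in a single core or horoball, or in distinct ones. In the first case that set is $B_\zeta$, and $E(z_n)\to h(\zeta)$. In the second case there are Markov arcs $A_n$ with $|A_n|\to0$, $z_n\in D_{A_n}$ and $E(z_n)\in D_{h(A_n)}$. Again $E(z_n)\to h(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:area}
For each vertex $c$ and each measurable $X\subset\Hp$ we have $\operatorname{area}S_c(X)\asymp\sigma(X)\operatorname{area}B_c$.
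\end{lemma}

\begin{proof}
It suffices to show that the Jacobian of $S_c$ is uniformly comparable to a multiple of $(1+|z|)^{-4}$. For each single $c$ this is clear, so we may assume that $c\notin F_1$ and $0\notin D_{A_c}$. Then $z_0=M_c(0)$ lies in the half-disk over $[0,1]$, and
\[
|(M_c^{-1})'(z)|=2\operatorname{Im}z_0\,|z-\bar z_0|^{-2}.
\]
We have $Y\gtrsim1$ on $[x_{-1},x_2]$, and this interval contains a fixed neighborhood of $[0,1]$. Hence $|z-\bar z_0|\asymp1+|z|$ above the graph of $Y$. The shear $x+iy\mapsto x+i(y+Y(x))$ preserves area and changes $1+|z|$ by a bounded factor.
\end{proof}

\subsection{Weights and ramps}\label{sec:ramp}
Let $e$ be an edge, and let $I$ be either of the two arcs with the same endpoints. The polygons between $e$ and $I$ form a tree, rooted at the one adjacent to $e$, in which each polygon has at least two successors. Give the root weight $1$, and divide the weight $m(P)$ of each polygon equally among its successors. A core has the weight of its polygon. The weights at depth $n$ add up to $1$ and are at most $2^{-n}$. Therefore
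\begin{equation}\label{eq:weights}
\sum_{\text{depth }n}m(P)^2\le2^{-n},\qquad\sum_Pm(P)^2\le2.
\end{equation}
There is a continuous monotone function on $I$, going from $0$ to $1$, whose oscillation over the vertices of each $P$ is $m(P)$. We call it the \emph{ramp} on $I$. It is an analogue of Minkowski's question mark function.

\section{Quasiconformal and David extensions}

In this section we prove parts (1) and (2) of Theorem \ref{thm:main}.

\subsection{Sufficiency}
Suppose that $\varphi_a$ is David for each $a\in F_1$. By Lemma \ref{lem:fan} and \eqref{eq:transfer}, there are $q>0$ and extensions $\Phi_c$ of all the fan maps such that
\[
\sup_c\int_\Hp\exp(qK_{\Phi_c})\,d\sigma<\infty.
\]
Let $E$ be the extension of $h$ from Lemma \ref{lem:E}. Since $\|D\Phi_c\|\le(K_{\Phi_c}J_{\Phi_c})^{1/2}$ is integrable on bounded sets, $E$ is locally in $W^{1,1}$ up to the boundary of each horoball. It is continuous, and the cores and horoballs are separated by a locally finite family of smooth arcs. Hence $E\in W^{1,1}_\loc(\D)$. We have $K_E\le C$ on $\T$ and $K_E\circ S_c\le CK_{\Phi_c}$ on $\Hp$. By Lemma \ref{lem:area} and the disjointness of the horoballs,
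\[
\int_\D\exp(qK_E/C)\lesssim1+\sum_c\operatorname{area}(B_c)\int_\Hp\exp(qK_{\Phi_c})\,d\sigma<\infty .
\]
Thus $h$ is David. If the $\varphi_a$ are quasisymmetric, then the $\Phi_c$ can be chosen uniformly quasiconformal. Then $E$ is quasiconformal and $h$ is quasisymmetric.

\subsection{A trace lemma}
For the converse we have to discard the behavior of $h$ between the neighbors of a point. Fix $a\in F_1$ and use the coordinates $M_a$ and $\wt M_a$. In them $h$ is a homeomorphism of $\R$ with $h(x_j)=\wt x_j$. The \emph{collar} $\mathcal C=\{x+iy:0\le y\le Y(x)\}$ contains $\T$.

\begin{lemma}[Trace lemma]\label{lem:trace}
Let $U$ and $\wt U$ be Dirichlet functions on $\mathcal C$ and $\overline\Hp$, respectively, with $\wt U\circ h=U$ on $\R$. Then there is a Dirichlet function $\wt V$ on $\overline\Hp$ such that
\[
\wt V(\varphi_a(x))=U(x+iY(x))\quad(x\in\R),\qquad\En(\wt V)\lesssim\En(U)+\En(\wt U).
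\]
If $U$ and $\wt U$ equal $1$ near $\infty$, so does $\wt V$. If they vanish for $|z|\le R'$, with $R'$ large in terms of $R$, then $\wt V$ vanishes for $|z|\le R$.
\end{lemma}

\begin{proof}
Put $w=U\circ E^{-1}-\wt U$ on $\wt\T$. Then $\En(w)\lesssim\En(U)+\En(\wt U)$. By Lemma \ref{lem:E}, $w$ extends continuously by $0$ to $\R$. Let $\En_j$ be the energy of $w$ on the part of $\wt\T$ over $[\wt x_j,\wt x_{j+1}]$, and let $w_Q$ be the hyperbolic mean of $w$ on a core $Q$.

Choose a non-vertical side $e$ of $\wt P_j$, and weight the cores below it as in Section \ref{sec:ramp}. Put $s_n=\sum m(Q)w_Q$, summing over depth $n$. For adjacent cores, the Poincar\'e inequality bounds $|w_Q-w_{Q'}|^2$ by a multiple of the energy on $Q\cup Q'$. So \eqref{eq:weights} and the Cauchy--Schwarz inequality give
\[
|s_0-w_{\wt Q_j}|\lesssim\En_j^{1/2},\qquad|s_{n+1}-s_n|\lesssim2^{-n/2}\En_j^{1/2}.
\]
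The cores of depth $n$ tend uniformly to $[\wt x_j,\wt x_{j+1}]$, so $s_n\to0$. Hence $|w_{\wt Q_j}|^2\lesssim\En_j$. One more application of the Poincar\'e inequality, on $\wt Q_j\supset\wt\Sigma_j$, yields
\begin{equation}\label{eq:hardy}
\sum_j\int_{\wt\Sigma_j}\frac{w^2}{\wt Y^2}\,dx\,dy\lesssim\sum_j\En_j=\En(w).
\end{equation}
Now define, with $\wt Y=\wt Y(x)$,
\[
\wt V(x+it)=\wt U\bigl(x+i(\wt Y+t)\bigr)+\Bigl(1-\frac{2t}{\wt Y}\Bigr)\,w\bigl(x+i(\wt Y-t)\bigr),
\]
omitting the second term when $t\geq\wt Y/2$. At $t=0$ this equals $U(E^{-1}(x+i\wt Y))$, as required. The energy bound follows from \eqref{eq:hardy}, because $\wt Y$ is Lipschitz. The last two claims are clear from the formula.
\end{proof}

\subsection{Necessity}
If $h$ is quasisymmetric, then so is its restriction to $\{x_j\}$ in the above coordinates. By Lemma \ref{lem:pl}, $\varphi_a$ is quasisymmetric.

Suppose that $h$ is David. By reflection, $h$ extends to a David homeomorphism $H$ of the lower half-plane $\Hp^-$. By (F1), there is a David homeomorphism $G$ of $\widehat\C$ that fixes $\infty$, is conformal in $\Hp$, and has the same Beltrami coefficient as $H$ in $\Hp^-$. The shear $S(x+iy)=x+i(y+Y(x))$ is a bi-Lipschitz map of $\C$ from $\Hp^-$ onto $\Omega=\{y<Y(x)\}$. Let $\Psi$ be a conformal map from the Jordan domain $G(\Omega)$ onto $\Hp^-$ that fixes $\infty$. Then $\Psi\circ G\circ S$ is a David homeomorphism of $\Hp^-$. Its boundary map $\psi$ is therefore David. It suffices to show that $\kappa=\varphi_a\circ\psi^{-1}$ is quasisymmetric.

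Let $W$ be a Dirichlet function on the closed lower half-plane. Put
\[
U=W\circ\Psi\circ G\ \text{ on }\mathcal C,\qquad\wt U(z)=W\circ\Psi\circ G\circ H^{-1}(\bar z)\ \text{ on }\overline\Hp.
\]
The maps $G|_\Hp$ and $G\circ H^{-1}$ are conformal, so $\En(U)+\En(\wt U)\le\En(W)$. Also $\wt U\circ h=U$ on $\R$. Lemma \ref{lem:trace} gives $\wt V$ with $\wt V\circ\kappa=W$ on $\R$ and $\En(\wt V)\lesssim\En(W)$.

The modulus of a quadrilateral is the least energy of a function that equals $0$ and $1$ on a given pair of opposite sides. The half-plane with vertices $x-t,x,x+t,\infty$ has modulus $1$ for both pairs of sides. So both moduli of the half-plane with vertices $\kappa(x-t),\kappa(x),\kappa(x+t),\infty$ are bounded above. They are reciprocal, so they are comparable to $1$. Hence $\kappa(x+t)-\kappa(x)\asymp\kappa(x)-\kappa(x-t)$, and $\kappa$ is quasisymmetric. \qed

\section{Welding and removability}\label{sec:welding}

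In this section we prove part (3) of Theorem \ref{thm:main}.

\subsection{Necessity}
Suppose that $h$ is a welding, and fix $a\in F_1$. In the coordinates $M_a,\wt M_a$, it has test pairs $(U,\wt U)$ by Lemma \ref{lem:test}. Put $V(x+iy)=U(x+i(y+Y(x)))$, and take $\wt V$ from Lemma \ref{lem:trace}. These are test pairs for $\varphi_a$. So $\varphi_a$ is a welding, by Lemma \ref{lem:test}.

\subsection{Sufficiency}
Suppose that $\varphi_a$ is a welding for each $a\in F_1$. By Lemmas \ref{lem:fan} and \ref{lem:test}, every $\varphi_c$ has test pairs. Apply Lemma \ref{lem:E} with $\Phi_c(x+iy)=\varphi_c(x)+iy$. The resulting map $E$ is locally bi-Lipschitz in $\D$. Let $G_n(z)=z+O(1/z)$ be the quasiconformal map of $\C$ whose Beltrami coefficient is that of $E$ for $|z|<1-1/n$ and $0$ elsewhere.

We prove equicontinuity of $(G_n)$ by using functions that are constant on the horoballs, in the spirit of Schramm's transboundary extremal length \cite{Sc}. We need some notation for a point $\zeta\in\Sph$ that is not a vertex. Let $A^1\supset A^2\supset\cdots$ be the Markov arcs containing $\zeta$, each a child of the previous one. Each step moves an endpoint, and both endpoints move infinitely often. Hence $A^{k+2}\subset\inter A^k$ for infinitely many $k$, which we call \emph{good}. For good $k$ there are arcs $L^k$ and $R^k$, each a child of $A^k$ or of $A^{k+1}$, that are adjacent to $A^{k+2}$ on its two sides.

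\begin{lemma}\label{lem:capacity}
For each $\zeta\in\Sph$ and $\varepsilon>0$ there is a continuous function $u\in W^{1,2}(\C)$ that equals $1$ near $\zeta$, vanishes for $|z|\ge2$, and satisfies $\En(u\circ G_n^{-1})<\varepsilon$ for all large $n$.
\end{lemma}

\begin{proof}
Let $v$ be a continuous function on $\Sph$, and write $\osc_Pv$ for its oscillation over the vertices of $P$. Extend $v$ to $\overline\D$ as follows. On $B_c$ use the constant $v(c)$. On the geodesic sides of the cores interpolate linearly in hyperbolic length. On the core of $P$ take a Lipschitz extension with the same range and with constant $\lesssim\osc_Pv$. The extension $\widehat v$ is continuous, as in Lemma \ref{lem:E}, and
\begin{equation}\label{eq:discrete}
\En(\widehat v)\lesssim\sum_P(\osc_Pv)^2.
\end{equation}
The maps $G_n$ are uniformly quasiconformal on $\T$, and $\nabla\widehat v=0$ off $\T$. So the same bound holds for $\widehat v\circ G_n^{-1}$ on $G_n(\D)$.

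\smallskip\noindent\textbf{Case 1:} $\zeta$ is not a vertex. For good $k$, let $v_k$ equal $1$ on $A^{k+2}$, descend to $0$ by ramps on $L^k$ and $R^k$, and vanish elsewhere. Then $\osc_Pv_k=0$ unless $P$ is $P_{A^k}$ or $P_{A^{k+1}}$, or lies in $D_{L^k}\cup D_{R^k}$. By \eqref{eq:weights}, $\sum_P(\osc_Pv_k)^2\le6$. Good indices that differ by at least $2$ involve disjoint sets of polygons. So the average $v$ of $l$ such functions has $\sum_P(\osc_Pv)^2\le6/l$. We have $\widehat v=1$ near $\zeta$, and $\widehat v=0$ for $|z|\le1/2$ if the indices are large. Take $u=\widehat v$ in $\overline\D$ and $u(z)=\widehat v(1/\bar z)$ outside, with $l$ large.

\smallskip\noindent\textbf{Case 2:} $\zeta=c$ is a vertex. Use the coordinate $M_c$, and let $(V,\wt V)$ be a test pair for $\varphi_c$ with $R$ large and small energy. On $\bigcup_j\Sigma_j$ put $V^*(x+iy)=V(x+i(Y(x)-y))$, and let $v_j$ be the mean of $V^*$ on $\Sigma_j$. The Poincar\'e inequality gives
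\begin{equation}\label{eq:means}
\sum_j|v_{j+1}-v_j|^2+\sum_jd_j^{-2}\int_{\Sigma_j}|V^*-v_j|^2\lesssim\En(V).
\end{equation}
Define $v$ on $[x_j,x_{j+1}]$ to pass from $v_j$ to $v_{j+1}$ by an affinely rescaled ramp below one side of $P_j$, and to be constant on the remaining intervals. Extend $v$ to the collar $\mathcal C$ as above, with one change: use the constant $v_j$ on the vertical edge over $x_j$, and prescribe nothing on the graph of $Y$. By \eqref{eq:weights}, \eqref{eq:discrete} and \eqref{eq:means}, the extension satisfies $\En(\widehat v)\lesssim\En(V)$.

Put $u_0=\widehat v+(2y/Y-1)(V^*-\widehat v)$ on $\bigcup_j\Sigma_j$, and $u_0=\widehat v$ on the rest of $\mathcal C$. Then $u_0(x+iY(x))=V(x)$, and $u_0$ is constant on every horoball other than $B_c$. On $\Sigma_j$ we have $|\widehat v-v_j|\le|v_{j+1}-v_j|$, so $\En(u_0)\lesssim\En(V)$ by \eqref{eq:means}.

Return to the disk, and extend $u_0$ to $B_c$ in two ways: let $u_1=V\circ S_c^{-1}$ and $u_2=\wt V\circ\wt S_c^{-1}\circ E$ there. Both extensions are continuous and equal $1$ near $c$. If $R$ is large, $u_1$ vanishes for $|z|\le1/2$. Take $u=u_2$ in $\overline\D$ and $u(z)=u_1(1/\bar z)$ outside. In $B_c$, the gradient of $u_2$ is supported in a compact subset of $\D$, near which $G_n\circ E^{-1}$ is conformal for large $n$. Hence $\En(u\circ G_n^{-1})\lesssim\En(V)+\En(\wt V)$ for large $n$.
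\end{proof}

By the area theorem, $G_n(B(0,2))\subset B(0,4)$. Let $\Delta$ be a disk about $\zeta$ on which $u=1$. The capacity of the continuum $G_n(\overline\Delta)$ in $B(0,4)$ is at most $\varepsilon$ for large $n$, so its diameter is small with $\varepsilon$. Thus $(G_n)$ is equicontinuous at each point of $\Sph$. It is equicontinuous elsewhere by the normal family theorems for conformal and quasiconformal maps. A subsequence therefore converges uniformly on $\widehat\C$ to a continuous surjection $G$.

The map $G$ is conformal outside $\overline\D$. By the reflection principle it is not constant on any arc of $\Sph$. By Hurwitz's theorem $G\circ E^{-1}$ is conformal or constant in $\D$, and so it is conformal. Each fiber $G^{-1}(w)$ is connected, being the Hausdorff limit of the continua $G_n^{-1}(\overline B(w,\delta_n))$, where $\delta_n$ is the uniform distance from $G_n$ to $G$ and the balls are spherical. A point of a fiber outside $\Sph$ is isolated in it, and no fiber contains an arc of $\Sph$. So all fibers are points, and $G$ is a homeomorphism. The maps $G\circ E^{-1}|_\D$ and $G|_{\widehat\C\setminus\overline\D}$ show that $h^{-1}$, and hence $h$, is a welding.

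\subsection{Removability}
Let $\Gamma$ be a welding curve of $h$, and let $\xi$ be a homeomorphism of $\widehat\C$ that is conformal off $\Gamma$. We show that $\xi$ is M\"obius. An open set is \emph{$C$-round} if it contains a disk and lies in the concentric disk $C$ times larger. We use the following case of the main theorem of Ntalampekos \cite{Nt}. An orientation-preserving homeomorphism $\xi$ of $\C$ is quasiconformal if there is $C$ such that each point outside a countable set lies in $C$-round open sets $O$ of arbitrarily small diameter for which $\xi(O)$ is also $C$-round.

Let $\chi_1,\chi_2$ be a conformal and an anticonformal map from $\D$ onto the two sides of $\Gamma$, with $\chi_1=\chi_2\circ h$ on $\Sph$. Normalize so that $\chi_1$ sends some vertex to $\infty$ and $\xi(\infty)=\infty$. Fix a point $\zeta$ that is not a vertex and a large good index $k$. Let $Q_*$ be the core of $P_{A^{k+2}}$.

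Let $\chi$ be one of the four maps $\chi_1$, $\chi_2\circ E$, $\xi\circ\chi_1$, $\xi\circ\chi_2\circ E$ on $\T$. By Koebe's theorem, the image $\chi(Q)$ of any core has diameter comparable to its distance from the corresponding curve $\Gamma$ or $\xi(\Gamma)$, and contains a disk of comparable radius. Put $\delta=\diam\chi(Q_*)$, choose $w_*\in\chi(Q_*)$, and consider the metric
\[
\rho(w)\,|dw|=\frac{|dw|}{\delta\,t\log t},\qquad t=2+\frac{|w-w_*|}{\delta}.
\]
It is complete on $\C$ and has finite area independent of $\delta$. The distance from $w$ to the curve is $\lesssim\delta t$, so $\rho$ is comparable to a constant on each $\chi(Q)$. Hence the $\rho$-diameters $\ell(Q)$ of the sets $\chi(Q)$ satisfy $\sum_Q\ell(Q)^2\lesssim1$.

Descend from $P_{L^k}$ toward $L^k$, choosing each successor uniformly at random, and do the same for $R^k$. A core $Q$ is visited with probability $m(Q)$. By \eqref{eq:weights} and the Cauchy--Schwarz inequality, the expected sum of $\ell(Q)$ along the two paths is $\lesssim1$. So for some pair of paths this sum is $\lesssim1$ for all four maps at once.

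Take a crosscut $\gamma$ of $\D$ that runs through the cores of these paths and through those of $P_{A^k}$ and $P_{A^{k+1}}$ as needed. It joins a point of $L^k$ to a point of $R^k$, and it cuts off a region containing $\zeta$ and $\inter Q_*$. For each of the four maps, $\chi(\gamma)$ lies at bounded $\rho$-distance from $w_*$, so $\diam\chi(\gamma)\lesssim\delta$.

The closure of $\chi_1(\gamma)\cup\chi_2(E(\gamma))$ is a Jordan curve. It bounds a neighborhood $O$ of $\chi_1(\zeta)$, whose diameter tends to $0$ as $k\to\infty$. The set $O$ contains the interiors of $\chi_1(Q_*)$ and $\chi_2(E(Q_*))$, and its diameter is at most a constant times the larger of their diameters. So $O$ is uniformly round, and for the same reason so is $\xi(O)$. Off $\Gamma$ we can use small disks. Therefore $\xi$ is quasiconformal. Finally, $O$ contains a disk of radius $\asymp\diam O$ that misses $\Gamma$, so $\chi_1(\zeta)$ is not a density point of $\Gamma$. Thus $\Gamma$ has area zero and $\xi$ is M\"obius. This completes the proof of Theorem \ref{thm:main}. \qed

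\section{Hyperbolic and parabolic points}

\subsection{Models for the fan maps}
Let $a\in F_1$. List its neighbors on one side as $c_1,c_2,\dots\to a$, and let $n_i$ be the level of $c_i$. Then $1\le n_{i+1}-n_i\le p$. A \emph{profile} of this side is a smooth, increasing, unbounded function $X$ on a half-line, with $X'(s)\asymp X'(t)$ for $|s-t|\le1$, such that for large $i$
\begin{equation}\label{eq:profile}
\frac{|c_i-c_{i+1}|}{|c_i-a|\,|c_{i+1}-a|}\asymp X(n_{i+1})-X(n_i).
\end{equation}
The left side is a constant multiple of $|M_a(c_i)-M_a(c_{i+1})|$.

\begin{lemma}\label{lem:model}
A hyperbolic side has profile $\lambda^n$, and a parabolic side has profile $n^{1/N}$. If $a^\pm$ and $h(a)^\pm$ have profiles $X_\pm$ and $\wt X_\pm$, then $\varphi_a$ is equivalent to every locally bi-Lipschitz homeomorphism $\omega$ of $\R$ with $\omega(\pm x)=\pm\wt X_\pm(X_\pm^{-1}(x))$ for large $x$.
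\end{lemma}

\begin{proof}
Put $n=n_{i+1}$. The arc from $a$ to $c_i$ is an arc of $F_{n-1}$. By Lemma \ref{lem:compare}, $|c_i-c_{i+1}|$ is comparable to the length of the second arc $I_2$ of $F_n$ on this side. So the left side of \eqref{eq:profile} is comparable to $\lambda^n$ or to $n^{1/N-1}$, which proves the first claim.

For the second, reflect so that $a^+$ corresponds to $+\infty$. By \eqref{eq:profile}, a piecewise linear bi-Lipschitz map of $\R$ sends all but finitely many nodes $x_j$ to the points $\pm X_\pm(n_i)$. The same holds for $g$. In these coordinates, $\varphi_a$ is the piecewise linear interpolation of $\omega$ near $\infty$. Since $\omega'$ is comparable to a constant on each cell, the two maps differ by a bi-Lipschitz map.
\end{proof}

The next lemma follows the classical approach of Oikawa \cite{Oi} to the type problem.

\begin{lemma}\label{lem:spiral}
Let $\omega$ be an increasing homeomorphism of $\R$, and suppose that $u_\pm(s)=\log|\omega(\pm e^s)|$ are smooth with positive derivative for large $s$. If $\tau_1=u_-^{-1}\circ u_+$ and $\tau_2=u_+\circ u_-^{-1}$ both have derivative at least $\kappa>1$ near $+\infty$, then $\omega$ is not a welding.
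\end{lemma}

\begin{proof}
Let $(V,\wt V)$ be a test pair. Put $\Delta(s)=V(e^s)-V(-e^s)$, and define $\wt\Delta$ from $\wt V$ in the same way. The Cauchy--Schwarz inequality on semicircles gives $\int\Delta^2\le\pi\En(V)$ and $\int\wt\Delta^2\le\pi\En(\wt V)$.

Fix a large $S$, and take $R\ge e^{S+1}$ in the definition of a test pair. For $s\in[S,S+1]$ put $s_k=\tau_1^k(s)$ and $t_k=u_+(s_k)=\tau_2^k(u_+(s))$. Then $s_k\to\infty$, and both $ds_k/ds$ and $dt_k/ds$ are $\gtrsim\kappa^k$. Since $V(e^{s_k})=\wt V(e^{t_k})$ and $V(-e^{s_{k+1}})=\wt V(-e^{t_k})$, we have
\[
1=\sum_{k\ge0}\bigl(V(e^{s_{k+1}})-V(e^{s_k})\bigr)=\sum_{k\ge0}\bigl(\Delta(s_{k+1})-\wt\Delta(t_k)\bigr).
\]
Integrating over $s\in[S,S+1]$ and changing variables gives
\[
1\lesssim\sum_k\kappa^{-k/2}\bigl(\En(V)+\En(\wt V)\bigr)^{1/2}.
\]
So the energy cannot be arbitrarily small, and Lemma \ref{lem:test} applies.
\end{proof}

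\subsection{Proof of Theorem \ref{thm:class}}
Apply Lemma \ref{lem:model}, and rescale each half-line in the source or in the target to remove the constants $\log\lambda$ and $\log\wt\lambda$ in the mixed cases. We find that $\varphi_a$ is equivalent to a map $\omega$ with $\omega(\pm x)=\pm\theta_a^\pm(x)$ for large $x$, which we take to be linear on each of the two remaining intervals ending at $0$. By Theorem \ref{thm:main}, it suffices to classify $\omega$.

\smallskip\noindent\textbf{Case 1:} $\theta_a^+\ne\theta_a^-$. Each of $u_\pm$ has the form $\beta\log s$, $\mu s$ or $e^{Ns}$. After a reflection we may assume that $u_+$ is the larger one near $+\infty$. The possibilities are as follows.
\[
\begin{array}{ll|ll}
u_+(s)&u_-(s)&\tau_1(s)&\tau_2(t)\\ \hline
\beta\log s&\beta'\log s&s^{\beta/\beta'}&(\beta/\beta')t\\
\mu s&\mu's&(\mu/\mu')s&(\mu/\mu')t\\
e^{Ns}&e^{N's}&(N/N')s&t^{N/N'}\\
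\mu s&\beta\log s&e^{\mu s/\beta}&\mu e^{t/\beta}\\
e^{Ns}&\mu s&e^{Ns}/\mu&e^{Nt/\mu}\\
e^{Ns}&\beta\log s&\exp(e^{Ns}/\beta)&\exp(Ne^{t/\beta})
\end{array}
\]
Lemma \ref{lem:spiral} applies in every row. So $\omega$ is not a welding, and hence it is neither David nor quasisymmetric.

\smallskip\noindent\textbf{Case 2:} $\theta_a^+=\theta_a^-$ is a power of $x$ or of $\log x$. We may take $\omega$ odd. The extension $re^{i\vartheta}\mapsto\omega(r)e^{i\vartheta}$ has distortion $\max\{r\omega'/\omega,\ \omega/(r\omega')\}$. This is bounded for a power of $x$, so $\omega$ is quasisymmetric. For a power of $\log x$ it is $O(\log r)$ as $r\to\infty$, so $\omega$ is David. In that case $\omega$ is not quasisymmetric, because $\omega(2x)-\omega(x)=o(\omega(x))$.

\smallskip\noindent\textbf{Case 3:} $\theta_a^+=\theta_a^-=\exp(x^N)$. By Case 2, $\omega^{-1}$ is David, so $\omega$ is a welding. Suppose that $\omega$ has a David extension $\Phi$. For large $R$, choose a smooth function $W$ of $\log|w|$ that vanishes for $\log|w|\le R^N$, equals $1$ for $\log|w|\ge(3R)^N$, and has $\En(W)\lesssim R^{-N}$. Then $W\circ\Phi$ is $0$ on $[0,R]$ and $1$ on $[3R,4R]$. Integrate its gradient over the semicircles that fill $A=\{z\in\Hp:R<|z-2R|<2R\}$. This gives
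\[
R^2\le\Bigl(\int_A|\nabla(W\circ\Phi)|\Bigr)^2\le\int_AK_\Phi\cdot\int_A|\nabla W(\Phi)|^2J_\Phi\lesssim R^{-N}\int_AK_\Phi.
\]
For some $q>0$, the Euclidean mean of $\exp(qK_\Phi)$ on $A$ is $\lesssim R^2$. By Jensen's inequality, $\int_AK_\Phi\lesssim R^2\log R$. This is a contradiction for large $R$, so $\omega$ is not David. \qed

\section{Smooth maps}

We use Ma\~n\'e's theorem \cite{Ma}, \cite[Section III.5]{MS} in the following form. Let a $C^2$ circle covering of degree at least $2$ in absolute value have no critical points, and let $K$ be a compact forward invariant set in which all cycles have multiplier of modulus greater than $1$. Then some iterate has derivative greater than $2$ in modulus on $K$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $L$ be a Lipschitz constant for $\log|f'|$ on the arcs of $F_1$, and put $D=e^{2\pi L}$. A \emph{chain} is a sequence of Markov arcs $J_0,J_1,\dots$, where $J_0$ is an arc of some $F_m$ and $J_{i+1}$ is an arc of $F_{m+i+1}$ with $f(J_{i+1})=J_i$. The \emph{distortion} of $f^n$ on $J_n$, meaning the largest ratio of two values of $|(f^n)'|$, is at most $\exp(L\sum_{i=1}^n|J_i|)$.

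Let $Z_n$ be the union of the arcs of $F_n$ that meet $F_1$. These neighborhoods shrink to $F_1$, and $f(Z_{n+1})\subset Z_n$. We will show that, for all large $n$, the sums $\sum_i|J_i|$ are bounded over all chains that start at an arc of $F_{n+1}$ not contained in $Z_n$. A closed arc $J\subset\Sph\setminus F_1$ is covered by finitely many such arcs, and the inverse branches are $C^1$ on $J$. So they have bounded distortion on $J$, which gives (BD).

Let $\W_n$ be the family of arcs of $F_{n+1}$ that lie in $Z_n$ and miss $F_1$. Their interiors miss $Z_{n+1}$, so members of different families have disjoint interiors. Choose $n_0$ with $Z_{n_0}\cap F_2=F_1$. For $n>n_0$, the map $f$ sends members of $\W_n$ to members of $\W_{n-1}$. Hence $f^{n-n_0}$ maps each member of $\W_n$, with distortion at most $D$, onto an arc of $F_{n_0+1}$.

Consider a chain $W_0,W_1,\dots$ with $W_0\in\W_n$. Let $t\in[1,\infty]$ be the first time that $W_t$ lies in some $W'\in\W_n$. The arcs $W_i$, $i<t$, have disjoint interiors. Indeed, $W_j\subset W_i$ with $i<j<t$ would give $W_{j-i}\subset W_0$. So $f^i$ has distortion at most $D^2$ on $W_i$ for $i\le t$.

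If $t$ is finite, then $t>n-n_0$, since otherwise $W_0\subset f^t(W')\in\W_{n-t}$. So $f^{n-n_0}(W_t)$ is an arc of $F_m$ with $m>n$. Its length is uniformly small when $n$ is large, whereas $f^{n-n_0}(W')$ has length bounded below. Thus $|W_t|/|W'|\le1/(2D^2)$ once $n$ is large; fix such an $n$. For a chain $J_i\subset W_i$ we obtain
\[
\sum_{i<t}|J_i|\le2\pi D^2\frac{|J_0|}{|W_0|},\qquad\frac{|J_t|}{|W'|}\le\frac12\,\frac{|J_0|}{|W_0|}.
\]
Iterating, we see that every chain starting inside a member of $\W_n$ has total length at most $4\pi D^2$.

Now let $J_0$ be an arc of $F_{n+1}$ not contained in $Z_n$. Let $t\le\infty$ be the first time that $J_t\subset Z_n$. If $t$ is finite, then $J_t\not\subset Z_{n+1}$, so $J_t$ lies in a member of $\W_n$ and $\sum_{i\ge t}|J_i|\le4\pi D^2$. For $i<t$ the arc $J_i$ misses $\inter Z_n$. Modify $f$ inside $\inter Z_n$ to a $C^2$ covering without critical points, and apply Ma\~n\'e's theorem to the set of points whose orbits miss $\inter Z_n$. By compactness, the derivative grows at a uniform exponential rate along all finite orbit segments that miss $\inter Z_n$. So $\sum_{i<t}|J_i|$ is bounded as well.
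\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
(1) For a $C^2$ circle map without critical points, all cycles of sufficiently large period are repelling \cite[Chapter IV, Theorem B]{MS}. An expansive map has finitely many cycles of each period, and none is attracting. Let $X$ consist of a fixed point of $f$, the neutral cycles of $f$, and the preimages under $h$ of the neutral cycles of $g$. Then $F_1=f^{-1}(X)$ and $h(F_1)$ are Markov partitions to which Theorem \ref{thm:smooth} applies.

(2) For an analytic expansive covering without critical points, (M1) holds and the two sides of each point have the same multiplier or the same exponent. The point is parabolic exactly when its orbit lands on a neutral cycle. See \cite[Lemmas 4.17 and 4.18]{LMMN} and \cite[Section 3.6]{LN}. Hence $\theta_a^+=\theta_a^-$ for all $a\in F_1$, and Theorem \ref{thm:class} gives the claim.

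(3) In an angular coordinate $y$ centered at $1$, consider the germ
\[
y\mapsto\begin{cases}\bigl(\log(1+e^{1/y})\bigr)^{-1},&y>0,\\ -\bigl(\log(1+e^{1/y^2})\bigr)^{-1/2},&y<0.\end{cases}
\]
It extends to a $C^\infty$ germ fixing $0$, tangent to the identity to infinite order, with derivative less than $1$ for $y\ne0$. Choose a $C^\infty$ covering $g$ of degree $2$ that has this germ as its local inverse at $1$ and has derivative greater than $1$ at all other points. Then $g$ is expansive. Let $h$ be the orientation-preserving map conjugating $f(z)=z^2$ to $g$, and use the partitions $f^{-1}(1)$ and $g^{-1}(1)$. Theorem \ref{thm:smooth} applies to both maps.

On each side, the neighbors of $1$ for $g$ form a backward orbit. Along it $e^{1/y}$, respectively $e^{1/y^2}$, eventually increases by $1$ at each step. So the profiles for $g$ are $\log n$ and $(\log n)^{1/2}$, while both profiles for $f$ are $2^n$. The model of Lemma \ref{lem:model} has $u_+(s)=\log\log(s/\log2)$ and $u_-=u_+/2$. Then $\tau_2(t)=2t$ and $\tau_1(s)=\log2\cdot\exp\bigl(\log^2(s/\log2)\bigr)$. By Lemma \ref{lem:spiral}, the fan map at $1$ is not a welding. By Theorem \ref{thm:main}, neither is $h$.
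\end{proof}

\end{document}
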